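\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof:\/}]\ignorespaces}{\hfill$\blacksquare$\endtrivlist}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GK}{\mathcal{G}_{\Box\Diamond}}

\begin{document}

\begin{center}
\textbf{G\"ODEL MODAL LOGICS WITHOUT FINITE AXIOMATIZATIONS}

(Claude. Autonomous unpublished manuscript)
\end{center}

\section{Introduction}

A notion of knowledge, time or similarity is usually specified by a condition on an accessibility relation, and one then looks for the axioms that govern it. For two-valued propositions, the theorems of Lemmon and Scott \cite{LS} and Sahlqvist \cite{Sa} solve this problem for a large supply of conditions, with one axiom each. For propositions valued in the G\"odel algebra $[0,1]$ it has been solved case by case. Caicedo and Rodr\'{\i}guez axiomatized the uni-modal analogues of K, T and S4 \cite{CR1}, and later the bi-modal analogues of K, T, S4 and S5 \cite{CR2}. Rodr\'{\i}guez and Vidal \cite{RV} treated crisp frames, including the reflexive, transitive, symmetric, serial and Euclidean ones. It is natural to ask whether these are instances of a general completeness theorem.

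We show that Sahlqvist's theorem has no G\"odel analogue, however the axioms are chosen. \emph{If a class of frames contains the countable random digraph, and validates a classical modal formula outside KD, then its bi-modal G\"odel logic is not finitely axiomatizable.} No definability assumption is made on the class. The conclusion holds for crisp and for fuzzy accessibility, and it persists if we allow any finitely many rules that preserve validity in models. It applies to density, to the Church-Rosser property, and to every first order property of almost all finite loopless digraphs that has a modal consequence outside KD. There are parallel results over reflexive and over symmetric frames. All are cases of Theorem \ref{main}, a closure property of finitely axiomatizable logics.

We then determine exactly what remains of the Lemmon-Scott theorem. The frames for $\Diamond^k\Box^l p\rightarrow\Box^m\Diamond^n p$ have a finitely axiomatizable G\"odel logic if and only if $l+n\leq 1$, or $k=0$ and $l=m+n$, or $m=0$ and $n=k+l$. Over crisp preorders the picture is different: we prove that the G\"odel analogue of S4.2 is complete, so that every Lemmon-Scott condition becomes finitely axiomatizable.

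The negative results contrast with the theory of frame definability, much of which does transfer to many-valued logics (Britz, Conradie and Morton \cite{BCM}; Badia, Caicedo and Noguera \cite{BCN}). The Lemmon-Scott axioms also behave well in the birelational semantics of intuitionistic modal logic (Celani \cite{Ce}). The nearest negative precedents are incompleteness results for particular calculi for confluent frames, due to Simpson \cite{Si} in intuitionistic modal logic and Cresswell \cite{Cr} in quantified modal logic.

Our proof has the outline familiar from Monk \cite{Mo}: a structure is built whose small parts are representable while the whole is not. We record the path leading to a world many times over, in disjoint intervals of truth values, and let each step erase a few of the records. A short formula reads only a few records at each world, and to it the frame looks random. A long formula can recover the path. Other borrowed tools are credited where they are used. For classical modal logic we refer to \cite{CZ}.

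\section{G\"odel-Kripke models}

Formulas are built from countably many variables with $\wedge,\vee,\rightarrow,\bot,\Box,\Diamond$, and $\lnot,\top$ are the usual abbreviations. In $[0,1]$ we write $s\cdot t=\min\{s,t\}$, while $s\Rightarrow t$ is $1$ if $s\leq t$ and $t$ otherwise.

\begin{definition}
\emph{A} frame \emph{is a pair $\langle W,S\rangle$ with $W\neq\emptyset$ and $S:W\times W\rightarrow[0,1]$. It is} crisp \emph{if $S$ takes values in $\{0,1\}$. A} model \emph{on it is given by a function $e:W\times Var\rightarrow[0,1]$, extended to formulas by interpreting $\wedge,\vee,\rightarrow,\bot$ as $\min,\max,\Rightarrow,0$ and setting}
\[
e(x,\Box\varphi)=\inf_y\,(Sxy\Rightarrow e(y,\varphi)),\qquad
e(x,\Diamond\varphi)=\sup_y\,Sxy\cdot e(y,\varphi).
\]
\end{definition}

A formula is \emph{valid} in a model if its value is $1$ at all worlds, and in a frame if it is valid in all models on the frame. $\Log(\K)$ is the set of formulas valid in all frames of the class $\K$.

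We treat crisp frames as digraphs and write $x\to y$ for their arcs. The product $A\times H$ has an arc when both coordinates do. A \emph{bounded morphism} is a map $f$ sending the successors of each $x$ onto the successors of $f(x)$; pulling back a valuation along $f$ preserves the values of all formulas. A formula is classically valid in a crisp frame if and only if the result of substituting $\lnot\lnot p$ for each variable $p$ is valid there in our sense.

The \emph{cuts} of $\langle W,S\rangle$ are the crisp frames $\langle W,\{(x,y):Sxy>\alpha\}\rangle$, for $0\leq\alpha<1$. If $\K$ is a class of crisp frames, its \emph{fuzzy version} $\K^f$ consists of the frames all of whose cuts belong to $\K$. Thus $\K\subseteq\K^f$.

Let $S^0$ be the crisp identity and $S^{j+1}xz=\sup_y S^jxy\cdot Syz$. The \emph{Lemmon-Scott condition} $(k,l,m,n)$ is
\[
S^kxy\cdot S^mxz\leq\sup_u\,S^lyu\cdot S^nzu\qquad\text{for all }x,y,z.
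\]
It is the same condition as $(m,n,k,l)$, and in crisp frames it corresponds classically to $\Diamond^k\Box^lp\rightarrow\Box^m\Diamond^np$. Since cuts commute with composition, the class of all frames satisfying it is the fuzzy version of the class of crisp ones. Reflexivity, symmetry and transitivity are $(0,0,0,1)$, $(0,0,1,1)$ and $(2,0,0,1)$. Seriality, density and the Church-Rosser property are $(0,1,0,1)$, $(0,2,1,0)$ and $(1,1,1,1)$.

\begin{definition}
\emph{A} finite calculus \emph{is a finite set of rules $\varphi_1,\dots,\varphi_j\,/\,\varphi$, with $j\geq0$, which may be used under arbitrary substitutions. A rule is} sound \emph{for a frame if its conclusion is valid in every model on that frame in which its premises are valid. $\Log(\K)$ is} finitely axiomatizable \emph{if it is the set of theorems of a finite calculus whose rules are sound for all frames in $\K$.}
\end{definition}

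This includes all systems with finitely many axiom schemes and the usual rules. The calculus $\GK$ adds to propositional G\"odel logic the rules $p/\Box p$ and $p\rightarrow q/\Diamond p\rightarrow\Diamond q$, and the axioms
\[
\begin{array}{lll}
\Box(p\rightarrow q)\rightarrow(\Box p\rightarrow\Box q), &
\Diamond(p\vee q)\rightarrow(\Diamond p\vee\Diamond q), & \lnot\Diamond\bot,\\
\Diamond(p\rightarrow q)\rightarrow(\Box p\rightarrow\Diamond q), &
(\Diamond p\rightarrow\Box q)\rightarrow\Box(p\rightarrow q). &
\end{array}
\]
$\GK^c$ has in addition $\Box(p\vee q)\rightarrow(\Box p\vee\Diamond q)$. In deductions from assumptions, the modal rules apply only to theorems. The next result is needed only for our positive theorems.

\begin{proposition}[\cite{CR2}, \cite{RV}]\label{base}
$\varphi$ is deducible from a set $T$ in $\GK$ (resp.\ $\GK^c$) if and only if, in every model (resp.\ crisp model), $\varphi$ has value $1$ at each world where all members of $T$ do.
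\end{proposition}

\section{On compactness and random frames}

A model may be seen as a two-sorted first order structure, with sorts $W$ and $\langle[0,1],<,0,1\rangle$, the function $S$, and a function $e(-,\varphi)$ for each formula. This gives access to classical compactness, a device also used in \cite{CR2}.

\begin{lemma}\label{compact}
If each finite subset of a set of first order sentences of this language holds in some model, then the whole set holds in a model with countably many worlds.
\end{lemma}

\begin{proof}
Add sentences saying that the values form a dense linear order with endpoints $0<1$, and that the functions $e(-,\varphi)$ obey the semantic clauses. The enlarged set holds in a countable structure, whose values we may identify with $\mathbb{Q}\cap[0,1]$. The inclusion of this dense subset in $[0,1]$ preserves all existing infima and suprema.
\end{proof}

Fix a set $X\subseteq\{\text{reflexivity},\text{symmetry}\}$. An \emph{$X$-frame} is a crisp frame with the properties in $X$. The case $X=\emptyset$ contains all the ideas.

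The \emph{random digraph} is the unique countable loopless digraph with the following extension property: for each finite set $Z$ of vertices and all $P,P'\subseteq Z$, some vertex outside $Z$ has $P$ as its set of predecessors in $Z$, and $P'$ as its set of successors in $Z$. The \emph{random graph} is characterized in the same way among symmetric digraphs, taking $P=P'$. Let $\Omega_X$ be the random graph if symmetry is in $X$ and the random digraph otherwise, with all loops added if reflexivity is in $X$.

Call a crisp frame \emph{$r$-linked} if for any worlds $w_1,\dots,w_r$ there is a world $v$ with $w_j\to v\to w_j$ for all $j$. Call it \emph{linked} if this holds for every $r$. Clearly $\Omega_X$ is linked. The next lemma is a variant of the description by Goranko and Kapron \cite{GKa} of the finite images of the random frame.

\begin{lemma}\label{image}
Every countable linked $X$-frame $H$ is the image of $\Omega_X$ under a bounded morphism.
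\end{lemma}

\begin{proof}
We build an increasing sequence of finite digraphs $Z$ with arc-preserving maps $f:Z\rightarrow H$. Each step adds one vertex $v$, in one of three ways:

(a) given $w\in H$, make $v$ isolated and put $f(v)=w$;

(b) given $z\in Z$ and $f(z)\to w$, add the arc $z\to v$ and put $f(v)=w$;

(c) given $P,P'\subseteq Z$, equal if symmetry is in $X$, add arcs from $P$ to $v$ and from $v$ to $P'$, and let $f(v)$ be a world joined in both directions to all of $f[Z]$.

After each step we close under the properties in $X$; the map still preserves arcs because $H$ is an $X$-frame. Arrange that each of the countably many tasks is eventually performed. The union is $\Omega_X$ by (c), and $f$ is a surjective bounded morphism by (a) and (b).
\end{proof}

\begin{proposition}\label{linked}
A rule sound for $\Omega_X$ is, for some $r\geq1$, sound for all $r$-linked $X$-frames.
\end{proposition}

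\begin{proof}
Otherwise Lemma \ref{compact} gives a model on a countable linked $X$-frame in which the premises are valid and the conclusion is not. Pull it back to $\Omega_X$ by Lemma \ref{image}.
\end{proof}

\section{Equivariant models}

Let $b\geq2$ and $M,N\geq1$. Let $C$ be the frame on $\{1,\dots,b\}$ with all arcs between distinct points, and with loops exactly when reflexivity is in $X$. Let $\Phi$ be the group with a generator $a_{cd}$ for each arc $c\to d$ of $C$, subject to $a_{cc}=1$ for loops and, if symmetry is in $X$, to $a_{dc}=a_{cd}^{-1}$.

This is a free group, so it has a linear order $<$ invariant under left multiplication (see \cite{ClR}). The lexicographic product $\Phi\times\mathbb{Q}$ is a countable dense order without endpoints on which $\Phi$ acts, and the action extends to its completion $\mathbb{R}$. Fix pairwise disjoint open intervals $I_1,\dots,I_N\subseteq(0,1)$. On each $I_i$ we thus have an action of $\Phi$ by order automorphisms, and a point $t_i$ such that
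\begin{equation}\label{order}
u<v\quad\text{implies}\quad u(t_i)<v(t_i).
\end{equation}
Let $\gamma=(\gamma_1,\dots,\gamma_N)\in\Phi^N$ act on $[0,1]$ as $\gamma_i$ on $I_i$ and as the identity elsewhere. It is then an automorphism of the G\"odel algebra and preserves all infima and suprema.

\medskip
\textbf{The frame $F=F(b,M,N)$.}\medskip

\noindent$\bullet$\ \ The worlds are the triples $(c,B,g)$ with $c\in C$, $B\subseteq\{1,\dots,N\}$, $|B|\leq M$ and $g\in\Phi^N$.

\noindent$\bullet$\ \ $(c,B,g)\to(d,B',g')$ if and only if $c\to d$ and $g'_i=g_ia_{cd}$ for all $i\notin B\cup B'$.\medskip

Thus each coordinate of $g$ records the step taken, except that those in $B\cup B'$ are erased. $F$ is an $X$-frame, and $\Phi^N$ acts on it by the automorphisms $\gamma(c,B,g)=(c,B,\gamma g)$. For a crisp frame $A$, let $\Phi^N$ act on $A\times F$ through the second factor.

A model on either frame is \emph{equivariant} if $e(\gamma w,p)=\gamma(e(w,p))$ for all $\gamma,w,p$. By induction, the same equation then holds for all formulas. Therefore the valuation $(w,p)\mapsto e(w,\varphi_p)$ induced by a substitution $p\mapsto\varphi_p$ is again equivariant.

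\begin{lemma}\label{filtration}
Let $\Sigma$ be a set of at most $s$ formulas, closed under subformulas, and suppose $b>r$ and $M\geq rs$. For each equivariant model on $F$ there is a map onto a model on an $r$-linked $X$-frame which preserves the values of all formulas in $\Sigma$.
\end{lemma}

\begin{proof}
Write $w\equiv w'$ if $e(w,\varphi)=e(w',\varphi)$ for all $\varphi\in\Sigma$. Join two classes by an arc if some of their members are so joined, and give each variable in $\Sigma$ its common value on a class. The quotient is an $X$-frame. The values of formulas in $\Sigma$ are preserved, by induction: the value of $\Box\varphi\in\Sigma$ at the class of $w$ is
\[
\inf_{w'\equiv w}\ \inf_{w'\to v}e(v,\varphi)=\inf_{w'\equiv w}e(w',\Box\varphi)=e(w,\Box\varphi),
\]
and similarly for $\Diamond$.

For $w=(c,B,g)$, let $J(w)$ be the set of indices $i$ such that $e(w,\varphi)\in I_i$ for some $\varphi\in\Sigma$. Then $|J(w)|\leq s$. If $g'$ agrees with $g$ on $J(w)$, then $g'g^{-1}$ fixes all these values $e(w,\varphi)$, and equivariance gives $(c,B,g')\equiv w$.

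Given $w_1,\dots,w_r$, choose $d\in C$ different from their first coordinates. Put $B^*=J(w_1)\cup\dots\cup J(w_r)$. Since $|B^*|\leq M$, the triple $v=(d,B^*,1)$ is a world. For $w_j=(c,B,g)$, let $g'$ and $g''$ agree with $g$ on $B^*$, and put $g'_i=a_{cd}^{-1}$ and $g''_i=a_{dc}$ for $i\notin B^*$. Then
\[
w_j\equiv(c,B,g')\to v\to(c,B,g'')\equiv w_j .
\]
Hence the quotient is $r$-linked.
\end{proof}

\begin{proposition}\label{sound}
Let $A$ be a finite crisp frame and $\mathcal{R}$ a finite calculus sound for $A\times\Omega_X$. There are $r$ and $M$ such that, for all $b>r$ and all $N$, the theorems of $\mathcal{R}$ are valid in all equivariant models on $A\times F(b,M,N)$.
\end{proposition}

\begin{proof}
We first remove the factor $A$. Take distinct variables $p^\xi$, for $p\in Var$ and $\xi\in A$. Define $\varphi^\xi$ by commuting with the propositional connectives and setting
\[
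(\Box\varphi)^\xi=\bigwedge_{\xi\to\xi'}\Box\varphi^{\xi'},\qquad
(\Diamond\varphi)^\xi=\bigvee_{\xi\to\xi'}\Diamond\varphi^{\xi'}.
\]
For any crisp $H$, valuations on $A\times H$ correspond bijectively to valuations of the new variables on $H$, in such a way that $e((\xi,w),\varphi)=e(w,\varphi^\xi)$. When $H=F$ this respects equivariance. Replace each rule $\varphi_1,\dots,\varphi_j/\varphi$ of $\mathcal{R}$ by the rules having all the $\varphi_i^{\xi'}$ as premises and one $\varphi^\xi$ as conclusion. We obtain finitely many rules, sound for $\Omega_X$.

By Proposition \ref{linked}, there is $r$ such that these rules are sound for all $r$-linked $X$-frames. Let $s\geq1$ bound the number of their subformulas and put $M=rs$. By Lemma \ref{filtration} they preserve validity in each equivariant model on $F$. So the rules of $\mathcal{R}$ preserve validity in each equivariant model on $A\times F$. Their substitution instances do too, since substitutions preserve equivariance.
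\end{proof}

The essential point is that $M$ does not depend on $N$.

\section{Failure of finite axiomatizability}

\begin{theorem}\label{main}
Let $\K$ be a class of crisp frames, $A$ a finite crisp frame and $H$ a finite serial $X$-frame. Suppose that some formula of $\Log(\K)$ is not valid in $A\times H$. Then no finite calculus sound for $A\times\Omega_X$ proves all formulas of $\Log(\K^f)$.

In particular, if $A\times\Omega_X\in\K$, then neither $\Log(\K)$ nor $\Log(\K^f)$ is finitely axiomatizable.
\end{theorem}

For the proof, fix $\psi\in\Log(\K)$ failing in $A\times H$, and a bound $h\geq1$ on its modal depth. Let $\mathcal{R}$ be a finite calculus sound for $A\times\Omega_X$, and take $r,M$ from Proposition \ref{sound}. Choose
\[
b>\max\{r,|H|+1\},\qquad N=2hM+1.
\]
We will exhibit a formula $\chi\in\Log(\K^f)$ which fails in an equivariant model on $A\times F(b,M,N)$.

Let $\widetilde C$ be the frame on $C\times\Phi$ with arcs $(c,u)\to(d,ua_{cd})$ for $c\to d$. This is the derived cover of a voltage graph, in the sense of \cite{GT}. Since $\Phi$ is free, the subframe generated by $(1,1)$ is the closure under $X$ of a rooted tree in which every node has at least $b-2\geq|H|$ children. This subframe has a bounded morphism into $H$ sending the root to any prescribed world: recursively map the children of each node onto the successors of its image.

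Call the worlds of $Q=A\times C$ \emph{colours}. For an arc from $\kappa=(\xi,c)$ to $\kappa'=(\xi',d)$, put $a_{\kappa\kappa'}=a_{cd}$. The frame $A\times\widetilde C$ has worlds $(\kappa,u)$ and arcs $(\kappa,u)\to(\kappa',ua_{\kappa\kappa'})$ for $\kappa\to\kappa'$. By the previous paragraph, $\psi$ fails at some world $(\kappa_0,1)$ of a model on $A\times\widetilde C$.

A \emph{colouring} of a crisp frame around $x$ assigns a colour to each world reachable from $x$ in at most $h$ steps, subject to two conditions. First, $x$ has colour $\kappa_0$. Second, if $w$ has colour $\kappa$ and is reachable in fewer than $h$ steps, then the colours of its successors are exactly the successors of $\kappa$ in $Q$. The \emph{weight} of a path from $x$ with colours $\kappa_0,\dots,\kappa_j$, where $j\leq h$, is $a_{\kappa_0\kappa_1}\cdots a_{\kappa_{j-1}\kappa_j}$. Paths may repeat worlds.

\begin{lemma}\label{collision}
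For any colouring of a frame of $\K$ around $x$, there are two paths from $x$ of length at most $h$ with the same end and different weights.
\end{lemma}

\begin{proof}
Suppose not. Send each world $w$ at distance at most $h$ from $x$ to $f(w)=(\kappa,u)$, where $\kappa$ is its colour and $u$ is the common weight of the paths of length at most $h$ leading to it. If the distance is less than $h$, then $f$ maps the successors of $w$ onto the successors of $f(w)$ in $A\times\widetilde C$. Pull back the valuation refuting $\psi$, and extend it arbitrarily to the other worlds. By induction, a formula of modal depth at most $h-j$ has the same value at $w$ and at $f(w)$ whenever $w$ is at distance at most $j$. So $\psi$ fails at $x$, a contradiction.
\end{proof}

A \emph{sort} is a pair $\sigma=(\kappa,B_\sigma)$ with $\kappa\in Q$, $B_\sigma\subseteq\{1,\dots,N\}$ and $|B_\sigma|\leq M$. The notations $\sigma\to\tau$ and $a_{\sigma\tau}$ refer to the colours of the sorts. Put $\sigma_0=(\kappa_0,\emptyset)$. Let $U_j$ be the finite set of products of at most $j$ generators $a_{cd}$, including $1$.

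Take a variable $q_\sigma$ for each sort, and variables $p_{i,u}$ for $i\leq N$ and $u\in U_h$. For $\sigma\to\tau$, let $\theta_{\sigma\tau}$ be the conjunction, over $i\notin B_\sigma\cup B_\tau$ and $u\in U_{h-1}$, of the formulas
\[
\big(p_{i,a_{\sigma\tau}u}\rightarrow\Box(q_\tau\rightarrow p_{i,u})\big)\wedge
\big(\Diamond(q_\tau\wedge p_{i,u})\rightarrow p_{i,a_{\sigma\tau}u}\big).
\]
In the manner of the Jankov-Fine frame formulas, define
\begin{align*}
\delta&:=\bigwedge_{\sigma\neq\tau}\lnot(q_\sigma\wedge q_\tau)\ \wedge\
\bigwedge_\sigma\Big(q_\sigma\rightarrow\Big(\Box\bigvee_{\tau:\,\sigma\to\tau}q_\tau\Big)\wedge
\bigwedge_{\tau:\,\sigma\to\tau}(\Diamond q_\tau\wedge\theta_{\sigma\tau})\Big),\\
\pi&:=q_{\sigma_0}\wedge\bigwedge_{j=0}^{h}\Box^j\delta,\qquad\quad
\zeta:=\bigvee_{i\leq N}\ \bigvee_{u,v\in U_h,\ u<v}(p_{i,v}\rightarrow p_{i,u}),
\end{align*}
and let $\chi$ be $\pi\rightarrow\zeta$.

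\begin{lemma}\label{valid}
$\chi\in\Log(\K^f)$.
\end{lemma}

\begin{proof}
Take a model on a frame of $\K^f$, a world $x$, and $0\leq\alpha<e(x,\pi)$. It suffices to show $e(x,\zeta)>\alpha$. We work in the cut at $\alpha$, which belongs to $\K$.

Say that $w$ \emph{accepts} $\varphi$ if $e(w,\varphi)>\alpha$. Acceptance treats $\wedge,\vee,\bot,\Diamond$ classically and is closed under Modus Ponens. If $w$ accepts $\Box\varphi$, then its successors accept $\varphi$. Hence every world within distance $h$ of $x$ accepts $\delta$. By induction on the distance, it accepts $q_\sigma$ for exactly one $\sigma$, which we call its sort. The colours of these sorts form a colouring around $x$.

Write $t\approx t'$ if $t=t'$ or both exceed $\alpha$. This is an equivalence relation on $[0,1]$.\medskip

\noindent\textbf{Claim.} \emph{Let $w\to w'$ be within distance $h$ of $x$, with sorts $\sigma,\tau$. If $i\notin B_\sigma\cup B_\tau$ and $u\in U_{h-1}$, then $e(w,p_{i,a_{\sigma\tau}u})\approx e(w',p_{i,u})$.}\medskip

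Indeed, call these two values $t$ and $t'$, and let $\beta=Sww'\cdot e(w',q_\tau)\cdot e(w,\theta_{\sigma\tau})$, so that $\beta>\alpha$. The two implications in $\theta_{\sigma\tau}$ give $\beta\cdot t\leq t'$ and $\beta\cdot t'\leq t$. The claim follows.\medskip

Lemma \ref{collision} provides two paths from $x$ to a world $w$, with weights $u<v$ in $U_h$. The sets $B_\sigma$ of the sorts on these paths contain at most $2hM<N$ indices in all. Choose $i$ outside them. Applying the claim along each path, we get
\[
e(x,p_{i,u})\approx e(w,p_{i,1})\approx e(x,p_{i,v}).
\]
Therefore $e(x,\zeta)\geq e(x,p_{i,v}\rightarrow p_{i,u})>\alpha$.
\end{proof}

\begin{lemma}\label{fails}
$\chi$ fails in an equivariant model on $A\times F(b,M,N)$.
\end{lemma}

\begin{proof}
The worlds of this frame may be written $(\sigma,g)$, with $\sigma$ a sort. At $(\sigma,g)$, give $q_\sigma$ the value $1$, give $p_{i,u}$ the value $g_iu(t_i)$, and give all other variables the value $0$. This valuation is equivariant.

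The world $(\sigma,g)$ has a successor $(\tau,g')$ exactly when $\sigma\to\tau$. If $i\notin B_\sigma\cup B_\tau$ and $u\in U_{h-1}$, then at every such successor $p_{i,u}$ has the value $g_ia_{\sigma\tau}u(t_i)$, which is the value of $p_{i,a_{\sigma\tau}u}$ at $(\sigma,g)$. Thus $\delta$ is valid in the model, and $\pi$ has value $1$ at $(\sigma_0,1)$. At that world, by (\ref{order}), each disjunct $p_{i,v}\rightarrow p_{i,u}$ of $\zeta$ has the value $u(t_i)<1$.
\end{proof}

By Proposition \ref{sound} and Lemma \ref{fails}, $\mathcal{R}$ does not prove $\chi$. Together with Lemma \ref{valid}, this proves the first statement of Theorem \ref{main}. The second follows because $\K\subseteq\K^f$. \hfill$\blacksquare$

\medskip
Let $\Lambda_X$ be the classical logic of serial $X$-frames, that is, KD, T, KDB or KTB. Each of these has the finite model property. Taking for $A$ a single reflexive point, we obtain:

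\begin{corollary}\label{random}
Let $\K$ be a class of crisp frames containing $\Omega_X$. If the classical modal logic of $\K$ is not included in $\Lambda_X$, then neither $\Log(\K)$ nor $\Log(\K^f)$ is finitely axiomatizable.
\end{corollary}

A first order sentence holds in the random digraph if and only if the proportion of loopless digraphs on $\{1,\dots,n\}$ satisfying it tends to $1$, and similarly for graphs (cf.\ Fagin \cite{Fa}). This gives the statement about almost all digraphs in the introduction.

\medskip
\noindent\textbf{Examples.} The corollary applies to dense frames, to Church-Rosser frames, and to the frames for $p\wedge\Box p\wedge\dots\wedge\Box^jp\rightarrow\Box^{j+1}p$ when $j\geq2$. With other choices of $X$, it applies to reflexive Church-Rosser frames, and to reflexive symmetric frames with $S^{j+1}=S^j$ when $j\geq2$. For $j=1$ the latter are the S5 frames, whose logics are finitely axiomatizable.

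The factor $A$ lets us reach frames of bounded height. Let $\K$ be defined classically by $\Box^3\bot$ and $\Diamond(\Diamond\top\wedge\Box p)\rightarrow\Box(\Diamond\top\rightarrow\Diamond p)$. Then Theorem \ref{main} applies with $A$ the path $0\to1\to2$, and $H$ a root with arcs to two separate reflexive points.

\section{The Lemmon-Scott conditions}

Call $(k,l,m,n)$ \emph{Horn} if $l+n\leq1$. Call it \emph{degenerate} if $k=0$ and $l=m+n$, or $m=0$ and $n=k+l$. The condition $(0,m+n,m,n)$ says just that $S^mxz\leq\sup_uS^nzu$ for all $x,z$. So it is equivalent to the validity of the variable-free formula $\Box^m\Diamond^n\top$, which we take as its axiom. As axioms of $(k,0,m,1)$ we take
\[
\Diamond^kp\rightarrow\Box^m\Diamond p,\qquad\Diamond^m\Box p\rightarrow\Box^kp .
\]
The next two lemmas adapt the canonical relations of \cite{CR2} and \cite{RV}. We identify an extension of $\GK$ by axiom schemes with its set of theorems.

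\begin{lemma}\label{global}
If $L$ is an axiomatic extension of $\GK$ and $\varphi\notin L$, there is a model in which $L$ is valid and $\varphi$ is not. If $L$ extends $\GK^c$, the model may be chosen crisp.
\end{lemma}

\begin{proof}
Proposition \ref{base} gives a world at which $L$ has value $1$ and $\varphi$ does not. In the crisp case, take the submodel generated by it.

In general, let $V$ be the set of maps from formulas to $[0,1]$ that respect the propositional connectives and send $L$ to $1$. Fix a finite set $\Sigma\ni\varphi$ closed under subformulas. Put $e(v,p)=v(p)$ and
\[
Svw=\min_{\psi\in\Sigma}\ (v(\Box\psi)\Rightarrow w(\psi))\cdot(w(\psi)\Rightarrow v(\Diamond\psi)).
\]
We show that $e(v,\psi)=v(\psi)$ for all $\psi\in\Sigma$. Then each finite part of $L$ is valid in a model refuting $\varphi$, and Lemma \ref{compact} finishes the proof.

Let $\Sigma^+=\Sigma\cup\Box\Sigma\cup\Diamond\Sigma\cup\{\bot,\top\}$ and $v\in V$. Consider the disjunction of those implications between members of $\Sigma^+$ to which $v$ gives a value less than $1$. It is not deducible from $\{\psi:v(\psi)=1\}$. By Proposition \ref{base}, there is a world $x$ of a model $\langle W',S',e'\rangle$ which gives $L$ the value $1$ and orders $\Sigma^+$ exactly as $v$ does. After applying an automorphism of $[0,1]$ to this model, we may assume $e'(x,-)=v$ on $\Sigma^+$.

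If $s=S'xy>0$, then $t\mapsto(s\Rightarrow t)$ is an endomorphism of the G\"odel algebra. As $\Box L\subseteq L$, the map $w_y=(s\Rightarrow e'(y,-))$ belongs to $V$. Also $Svw_y\geq s$. Hence, for $\psi\in\Sigma$,
\[
\inf_w\,(Svw\Rightarrow w(\psi))\leq v(\Box\psi),\qquad
\sup_w\,Svw\cdot w(\psi)\geq v(\Diamond\psi).
\]
The reverse inequalities hold by the definition of $S$. The required equation follows by induction on $\psi$.
\end{proof}

\begin{lemma}\label{horn}
Let $\Theta$ be a set of conditions, each degenerate or with $l+n=1$. If $L$ contains their axioms, the model of Lemma \ref{global} may be chosen to satisfy $\Theta$.
\end{lemma}

\begin{proof}
Replace $S$ by
\[
S_*vw=\inf_\psi\ (e(v,\Box\psi)\Rightarrow e(w,\psi))\cdot(e(w,\psi)\Rightarrow e(v,\Diamond\psi)),
\]
or, in the crisp case, by the crisp relation that holds when this infimum is $1$. The new relation lies above $S$ and respects the bounds set by the values of $\Box\psi$ and $\Diamond\psi$. By induction, all formulas keep their values. The degenerate conditions hold because their axioms have no variables.

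Let $(k,0,m,1)\in\Theta$ and $\beta=S_*^kxy\cdot S_*^mxz$. The two axioms at $x$ give $\beta\cdot e(y,\psi)\leq e(z,\Diamond\psi)$ and $\beta\cdot e(z,\Box\psi)\leq e(y,\psi)$ for every $\psi$. Hence $\beta\leq S_*zy$.
\end{proof}

The remaining Horn conditions have an equality as conclusion.

\begin{lemma}\label{equality}
Let $k\leq m$ and $m\geq1$. The logic of the frames (resp.\ crisp frames) satisfying $(k,0,m,0)$ is axiomatized over $\GK$ (resp.\ $\GK^c$) by
\[
\Diamond^kp\rightarrow\Box^mp,\qquad\Diamond^mp\rightarrow\Box^kp,\qquad
\lnot\lnot\Diamond^m\top\rightarrow(\Diamond^jp\rightarrow\Box^jp)\quad(k\leq j\leq2m).
\]
\end{lemma}

\begin{proof}
(Soundness) The first two axioms are clearly valid. For the others, let $R$ be the cut at $0$. Every set $R^m[x']$ has at most one element. Suppose $R^m[x]=\{u\}$, so that $R^k[x]=\{u\}$. We show $|R^j[x]|\leq1$ by induction on $j\geq k$. Let $R^j[x]=\{w\}$. If $k=m$, then $w$ ends a path of length $j\geq m$. If $k<m$, then $uR^{m-k}u$, and $w$ lies on this cycle. In both cases $x'R^{m-1}w$ for some $x'$, so $R^{j+1}[x]\subseteq R^m[x']$.

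(Completeness) Take a countermodel from Lemma \ref{global} and unravel it, along arcs of positive degree, into a tree whose root refutes $\varphi$. Let $\rho(w)$ be the least degree on the path to $w$, with $\rho=1$ at the root. If no node has depth $m$, the condition holds vacuously. Otherwise, write $w\sim w'$ if $w=w'$, or if their depths are at least $k$ and congruent modulo $m-k$ (equal, when $m=k$). Then
\begin{equation}\label{agree}
w\sim w'\quad\text{implies}\quad\rho(w)\cdot\rho(w')\cdot e(w,\psi)\leq e(w',\psi)\ \text{ for all }\psi .
\end{equation}
For nodes of the same depth $j\leq2m$, this follows from the third axiom at the root. If $k=m$, it extends to all depths, because at the root the values of $\Diamond^{j+k}\psi$, $\Diamond^j\Box^k\psi$, $\Box^{j+k}\psi$ are non-decreasing in this order, by induction on $j\geq k$. If $k<m$, the first two axioms show that a node $w$ of depth at least $m$ and its ancestor $m-k$ levels up have the same values after taking the minimum with $\rho(w)$. Iterating reduces (\ref{agree}) to two nodes of the same depth $j<m$.

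Define a model on the classes. Let $S'YZ$ be the supremum of $\rho(v)$ over the nodes $v\in Z$ whose parent is in $Y$, and let $e'(Y,p)=\sup_{w\in Y}\rho(w)\cdot e(w,p)$. Its frame satisfies $(k,0,m,0)$, since the class reached after $j\geq k$ steps from a given class depends only on $j$ modulo $m-k$. It is crisp if the tree is. Finally,
\[
\rho(w)\cdot e'([w],\psi)=\rho(w)\cdot e(w,\psi)
\]
by induction on $\psi$. For variables use (\ref{agree}). For propositional connectives, having the same minimum with $\rho(w)$ is a congruence of the algebra. For the modalities, the induction hypothesis gives
\[
e'(Y,\Box\psi)=\inf_{w'\in Y}(\rho(w')\Rightarrow e(w',\Box\psi)),\qquad
e'(Y,\Diamond\psi)=\sup_{w'\in Y}\rho(w')\cdot e(w',\Diamond\psi),
\]
and we use (\ref{agree}) again. So $\varphi$ fails at the class of the root.
\end{proof}

\begin{theorem}\label{dichotomy}
For a Lemmon-Scott condition, the following are equivalent:

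\emph{(i)} the logic of the crisp frames satisfying it is finitely axiomatizable;

\emph{(ii)} the logic of all frames satisfying it is finitely axiomatizable;

\emph{(iii)} the condition is Horn or degenerate.
\end{theorem}

\begin{proof}
The axioms assigned to degenerate conditions and to $(k,0,m,1)$ are valid in the corresponding frames, directly from the definitions. So (iii) implies (i) and (ii) by Lemmas \ref{horn} and \ref{equality}.

Suppose (iii) fails. In a linked frame, any two worlds are joined by a path of two-way arcs of any prescribed length at least $2$. Since $l+n\geq2$, the random digraph satisfies the condition.

On the other hand, some serial frame does not. If $k,m\geq1$, take two disjoint infinite chains issuing from a common root. If $k=0$ or $m=0$, take $\mathbb{N}$ with the successor relation; the condition fails because $k+l\neq m+n$. So $\Diamond^k\Box^lp\rightarrow\Box^m\Diamond^np$ is not in KD, and Corollary \ref{random} refutes both (i) and (ii).
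\end{proof}

\section{Completeness of G\"odel S4.2}

The Church-Rosser property has no finite axiomatization over arbitrary frames, or over reflexive ones. Over crisp preorders the classical axiom is enough. Let $\mathcal{G}^cS4.2$ be $\GK^c$ together with
\[
\Box p\rightarrow p,\quad p\rightarrow\Diamond p,\quad\Box p\rightarrow\Box\Box p,\quad
\Diamond\Diamond p\rightarrow\Diamond p,\quad\Diamond\Box p\rightarrow\Box\Diamond p .
\]
The proof moves copies of a model towards finitely many fixed truth values, a technique used for decidability in \cite{CMRR}.

\begin{theorem}\label{s42}
$\mathcal{G}^cS4.2$ axiomatizes the logic of crisp Church-Rosser preorders.
\end{theorem}

\begin{proof}
Soundness is immediate. Let $\varphi$ be a non-theorem and $\Sigma$ its set of subformulas. By Lemma \ref{horn}, the system is valid in a model on a crisp preorder $W$, generated by a world $x$ with $e(x,\varphi)<1$. Along the preorder, the values of $\Box\psi$ do not decrease and those of $\Diamond\psi$ do not increase. For each formula $\psi$, put
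\[
\lambda_\psi=\sup_w e(w,\Box\psi),\qquad\mu_\psi=\inf_w e(w,\Diamond\psi).
\]
The last axiom, applied at $x$ to $\Box\psi$ and to $\Diamond\psi$, shows that $\Diamond\Box\psi$ has the value $\lambda_\psi$ everywhere, and $\Box\Diamond\psi$ has the value $\mu_\psi$ everywhere.

Call a set of worlds \emph{large} if it is upward closed and contains a successor of each world. Finite intersections of large sets are large. For every $\varepsilon>0$, the sets
\begin{equation}\label{near}
\{w:e(w,\Box\psi)>\lambda_\psi-\varepsilon\},\qquad\{w:e(w,\Diamond\psi)<\mu_\psi+\varepsilon\}
\end{equation}
are large.

Choose $\alpha<1$ greater than $e(x,\varphi)$ and than every $\lambda_\psi<1$ with $\psi\in\Sigma$. Compose the valuation with $t\mapsto\min\{t/\alpha,1\}$. This is a continuous endomorphism of the algebra, so it commutes with the evaluation of formulas. Keeping the same notation, we retain all the above properties. In addition, $\{w:e(w,\Box\psi)=1\}$ is now large whenever $\psi\in\Sigma$ and $\lambda_\psi=1$.\medskip

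\noindent\textbf{Claim.} \emph{For $\psi\in\Sigma$, each of the sets $\{w:e(w,\Box\psi)=\lambda_\psi\}$ and $\{w:e(w,\Diamond\psi)=\mu_\psi\}$ is empty or large.}\medskip

Both sets are upward closed. The case $\lambda_\psi=1$ has been arranged, and $\mu_\psi=1$ is trivial. Suppose the first set is non-empty and $\lambda_\psi<1$. For $\psi'=(\Diamond\Box\psi\rightarrow\psi)$ we then have $\lambda_{\psi'}=1$. So $e(w,\Box\psi')>\lambda_\psi$ on a large set, and this inequality forces $e(w,\Box\psi)\geq\lambda_\psi$. Likewise, suppose the second set is non-empty and $\mu_\psi<1$. For $\psi''=(\psi\rightarrow\Box\Diamond\psi)$ we have $\lambda_{\psi''}=1$, and $e(w,\Box\psi'')>\mu_\psi$ forces $e(w,\Diamond\psi)\leq\mu_\psi$. This proves the claim.\medskip

Let $Z=\{0,1\}\cup\{\lambda_\psi,\mu_\psi:\psi\in\Sigma\}$, and let $\varepsilon>0$ be less than half the least distance between points of $Z$. Choose a world $u$ which, for all $\psi\in\Sigma$, lies in the sets (\ref{near}) and in the non-empty sets of the claim.

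Let $\Gamma$ be the group of order automorphisms of $[0,1]$ fixing $Z$ pointwise. On $\Gamma\times W$ put $E((g,w),\psi)=g(e(w,\psi))$. Define $y\preceq y'$ to mean
\[
E(y,\Box\psi)\leq E(y',\Box\psi)\quad\text{and}\quad E(y,\Diamond\psi)\geq E(y',\Diamond\psi)\qquad\text{for all }\psi\in\Sigma .
\]
This is a preorder containing the original one on each copy of $W$. Moreover, $y\preceq y'$ implies $E(y,\Box\psi)\leq E(y',\psi)\leq E(y,\Diamond\psi)$ for $\psi\in\Sigma$. Evaluate the variables by $E$. By induction, all formulas of $\Sigma$ take the values given by $E$, so $\varphi$ fails in the new model.

Finally, take any $y,y'\in\Gamma\times W$. Let $f\in\Gamma$ map the $\varepsilon$-neighbourhood of each point of $Z$ into its $\eta$-neighbourhood. If $\lambda_\psi$ is attained in $W$, then $E((f,u),\Box\psi)=\lambda_\psi$, which is the largest possible value. If it is not, then $E(y,\Box\psi)$ and $E(y',\Box\psi)$ are less than $\lambda_\psi$, while $E((f,u),\Box\psi)>\lambda_\psi-\eta$. The dual statements hold for $\mu_\psi$. So, for small $\eta$, the world $(f,u)$ is a common successor of $y$ and $y'$.
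\end{proof}

In a crisp preorder, $S^j=S$ for $j\geq1$. Each Lemmon-Scott condition is therefore trivial there, or amounts to the Church-Rosser property, to symmetry, or to $S=S^0$. These properties are increasingly strong, and the last is axiomatized by $\Box p\leftrightarrow p$ and $\Diamond p\leftrightarrow p$. Theorem \ref{s42} and Lemma \ref{horn} now give:

\begin{corollary}
The crisp preorders satisfying any given set of Lemmon-Scott conditions have a finitely axiomatizable logic.
\end{corollary}

\section{Adding connectives and truth constants}

One might attribute Theorem \ref{main} to the weakness of G\"odel negation. However, the usual additions to the language do not remove the obstruction. Let ${\sim}t=1-t$, and let $\Delta t$ be $1$ if $t=1$ and $0$ otherwise.

\begin{proposition}
Theorem \ref{main} and Corollary \ref{random} remain true if the calculi and logics are taken in a language expanded by any of $\Delta$, $\sim$ and finitely many truth constants.
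\end{proposition}

\begin{proof}
Let $Z$ consist of $0,\frac12,1$, the constants, and their images under $\sim$. In Lemma \ref{compact}, include $\sim$ and names for the points of $Z$ in the sort of values, with their first order theory. Embed the lower half of the resulting countable chain densely in $[0,\frac12]$, respecting the named points, and extend the embedding by reflection.

In Section 4, choose the $I_i$ inside $(0,\frac12)\setminus Z$, and let $\gamma$ act on $1-I_i$ by $\gamma(1-t)=1-\gamma(t)$. Then $\gamma$ preserves the new operations. In Lemma \ref{filtration}, put $i$ in $J(w)$ when some value $e(w,\varphi)$, $\varphi\in\Sigma$, lies in $I_i\cup(1-I_i)$. The rest of the proof is unchanged.
\end{proof}

\section{Comment}

The logic of a class defined by a first order sentence is recursively enumerable, by the translation in Lemma \ref{compact}. We have not found transparent infinite axiomatizations for density or for the Church-Rosser property. Nor does Theorem \ref{main} exclude calculi with nominals, or with rules that require fresh variables. The formula $\chi$ uses both modalities, so the classification for the uni-modal fragments may differ from Theorem \ref{dichotomy}. Finally, our proof of Theorem \ref{s42} uses crispness, and we leave its fuzzy version open.

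\end{document}
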